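# The general DVZ connection from even and odd parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $ML$ be a real CMV matrix in its block factorization. Cantero, Marcellán, Moral and Velázquez found the orthonormal polynomials $q_n$ and the orthogonality measure of the tridiagonal matrix $L+\lambda M$ for every real $\lambda\neq0$. We give a short elementary proof of their result. Write $q_n(x)=A_n(x^2)+xB_n(x^2)$. On the unit circle, the $n$-th CMV Laurent polynomial equals $A_n(|z+\lambda|^2)+(z+\lambda)B_n(|z+\lambda|^2)$, because both satisfy the same recurrence. Integrating the real part of this identity gives the measure.

## 1. The theorem

Let $\mu$ be a probability measure on the unit circle $\mathbb T$, with infinite support and invariant under conjugation. Its orthonormal polynomials $\varphi_n=\kappa_nz^n+\cdots$, $\kappa_n>0$, have real coefficients and satisfy the Szegő recurrence
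$$
z\varphi_n=\alpha_n\varphi_n^*+\rho_n\varphi_{n+1},\qquad
\varphi_n^*(z)=z^n\varphi_n(1/z),\qquad \rho_n=\sqrt{1-\alpha_n^2},
$$
with $\alpha_n\in(-1,1)$. Every sequence in $(-1,1)$, and so every real CMV matrix, arises in this way [7, Ch. 1]. Put
$$
\chi_{2k}=z^{-k}\varphi_{2k}^*,\qquad \chi_{2k+1}=z^{-k}\varphi_{2k+1},\qquad \chi=(\chi_0,\chi_1,\dots)^t,
$$
$$
\Theta_n=\begin{pmatrix}\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix},\qquad
L=\Theta_0\oplus\Theta_2\oplus\cdots,\qquad
M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots .
$$

Write $f_*(z)=f(1/z)$, and let $e_0,e_1,\dots$ be the coordinate vectors. Operations on vectors of functions are entrywise. We use the textbook identities [2], [7, §4.2]
$$
L\chi=z\chi_*,\qquad M\chi=\chi_*,\qquad \int\chi\,d\mu=e_0. \tag{1}
$$
They are derived in the Appendix for completeness.

Fix $\lambda\in\mathbb R\setminus\{0\}$ and let $K=L+\lambda M$. This matrix is real, symmetric and tridiagonal. Its off-diagonal entries $\rho_0,\lambda\rho_1,\rho_2,\lambda\rho_3,\dots$ are nonzero. Hence
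$$
Kq(x)=xq(x),\qquad q=(q_0,q_1,\dots)^t,\qquad q_0=1, \tag{2}
$$
defines real polynomials $q_n$ of degree $n$.

Let $\sigma$ be the even probability measure on $\mathbb R$ given by
$$
\int g\,d\sigma=\frac12\int_{\mathbb T}\bigl[g(|z+\lambda|)+g(-|z+\lambda|)\bigr]\,d\mu(z). \tag{3}
$$
It is carried by the set of values of $\pm|z+\lambda|$, which is
$$
E=\{x\in\mathbb R:\ |1-|\lambda||\le|x|\le1+|\lambda|\}.
$$
Finally, let $U_j$ be the Chebyshev polynomials defined by $U_j(z+z^{-1})=(z^{j+1}-z^{-j-1})/(z-z^{-1})$.

**Theorem** ([1, Theorems 4.2 and 4.4], numbered as in the arXiv version).

**(a)** *The $q_n$ are orthonormal with respect to the positive measure*
$$
d\nu(x)=\frac{(x+\lambda)^2-1}{2\lambda x}\,d\sigma(x),\qquad x\in E.
$$
*For $\lambda=\pm1$ the factor is read as $1\pm x/2$.*

**(b)** *If $x\in\mathbb C$ and $z\in\mathbb C\setminus\{0\}$ satisfy $x^2=(z+\lambda)(z^{-1}+\lambda)$, then*
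$$
(x+z+\lambda)\,q_n(x)=x\chi_n(z)+(z+\lambda)\chi_{n*}(z).
$$
*In particular, the right side divided by $x+z+\lambda$, wherever this is nonzero, equals $q_n(x)$ for either choice of $z$.*

**(c)** *With $t_\lambda(x)=(x^2-1-\lambda^2)/\lambda$,*
$$
q_n(x)=Q_n(t_\lambda(x))+(x-\lambda)\,\widetilde Q_n(t_\lambda(x)), \tag{4}
$$
*where $Q_n,\widetilde Q_n$ are real polynomials, independent of $\lambda$, given by*
$$
Q_n(z+z^{-1})=\frac{z\chi_{n*}(z)-z^{-1}\chi_n(z)}{z-z^{-1}},\qquad
\widetilde Q_n(z+z^{-1})=\frac{\chi_n(z)-\chi_{n*}(z)}{z-z^{-1}}. \tag{5}
$$
*If $\chi_n=\sum_jc_jz^j$, then*
$$
Q_n=\sum_{j\ge0}(c_{-j}-c_{j+2})U_j,\qquad
\widetilde Q_n=\sum_{j\ge0}(c_{j+1}-c_{-j-1})U_j. \tag{6}
$$
*Moreover $\deg Q_{2k}=k$, $\deg Q_{2k+1}\le k$, $\widetilde Q_0=0$, and $\deg\widetilde Q_n=\lfloor (n-1)/2\rfloor$ for $n\ge1$.*

The measure $\sigma$ is written differently in [1]. There $\mu=\mu_++\mu_-$ is split between the upper and lower half circles, with any atoms at $\pm1$ halved. The image of $\mu_+$ under $z\mapsto|z+\lambda|$ is then added to the image of $\mu_-$ under $z\mapsto-|z+\lambda|$. This sum is (3), because conjugation exchanges $\mu_+$ and $\mu_-$ and preserves $|z+\lambda|$.

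## 2. Earlier work and what is new

Derevyagin, Vinet and Zhedanov [6] introduced this connection. For $\lambda=1$ they found the polynomials and the weight by composing the Delsarte–Genin map with a Christoffel transformation. For general $\lambda$ they gave a reduction to $\lambda$-independent polynomials and applied it to the Jacobi polynomials on the circle. That reduction uses a Christoffel transformation, a rescaling and a construction of Chihara [4]; see also [5, §4].

The closed formulas above are due to Cantero, Marcellán, Moral and Velázquez [1]. Theirs is the only proof of the full statement that I know. It has four stages:

1. Solve a $2\times2$ eigenproblem to obtain formal eigenvectors $X=\chi+\frac{z+\lambda}{x}\chi_*$ of $K$.
2. Choose a branch $z(x)$, divide by $X_0$, and rationalize the quotient.
3. Split $\mu$ between the two half circles and prove an auxiliary orthogonality relation for two families $X^\pm$ by cancelling cross terms (their Proposition 4.3).
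4. Compute $|X_0^\pm|^2$, change variables on each half circle, and reflect one of the two integrals.

**What is new here is the proof.** We prove the polynomial identity (7) below directly from the recurrence and deduce everything from it. The identity is equivalent to (4)–(5), but it has no square roots or denominators, so stages 1 and 2 disappear. It also identifies the integral of $q_n$ with that of $\chi_n$. This replaces the computation of inner products in stages 3 and 4 by one linear calculation. Negative $\lambda$, atoms and singular parts need no separate argument. No result of [1], [5] or [6] is assumed, and no spectral theory is used.

Several ingredients are borrowed. The relation $K\chi=(z+\lambda)\chi_*$, immediate from (1), is also the starting point of [1]. Splitting orthogonal polynomials into even and odd parts is classical [3, Ch. I], [4]. The end of Step 2 is the usual argument behind Favard's theorem. The reading of coefficients and degrees at the end of Step 3 is essentially as in [1].

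## 3. Proof

Put $w=z+\lambda$, and split $q$ into its even and odd parts:
$$
q(x)=A(x^2)+xB(x^2).
$$
Here $A$ and $B$ are vectors of real polynomials, with $A_0=1$ and $B_0=0$. Since $K$ is tridiagonal, every matrix product below involves only finite sums.

### Step 1. The key identity

We claim that
$$
\boxed{\ \chi=A(ww_*)+w\,B(ww_*).\ } \tag{7}
$$

The even and odd parts of (2) are $KA(s)=sB(s)$ and $KB(s)=A(s)$. So the right side $f$ of (7) satisfies
$$
Kf=ww_*B(ww_*)+wA(ww_*)=wf_*,\qquad f_0=1.
$$
By (1), also $K\chi=w\chi_*$ and $\chi_0=1$. Row $n$ of the equation $Kf=wf_*$ determines the Laurent polynomial $f_{n+1}$ from $f_0,\dots,f_n$, because $K_{n,n+1}\ne0$. Hence $f=\chi$.

### Step 2. The measure: proof of (a)

We have $d\nu=(1+u)\,d\sigma$, where $u$ is the odd function
$$
u(x)=\frac{x^2+\lambda^2-1}{2\lambda x}\qquad(u(x)=\pm x/2\ \text{ if }\lambda=\pm1).
$$
For $z\in\mathbb T$ we have $w_*=\bar w$, and the equation $|w-\lambda|^2=1$ says that
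$$
x\,u(x)=\operatorname{Re}w\qquad\text{for }x=\pm|w|. \tag{8}
$$
Thus $|u|\le1$ on $E$, so $\nu$ is a finite positive measure.

Odd functions integrate to zero against $\sigma$. Using (3), (8), (7) and (1), we get
$$
\begin{aligned}
\int q\,d\nu&=\int\bigl[A(x^2)+x\,u(x)B(x^2)\bigr]\,d\sigma\\
&=\int\bigl[A(|w|^2)+(\operatorname{Re}w)\,B(|w|^2)\bigr]\,d\mu
=\operatorname{Re}\int\chi\,d\mu=e_0 .
\end{aligned}
$$
By (2), $q_m(x)q(x)=q_m(K)q(x)$. Therefore
$$
\int q_m\,q\,d\nu=q_m(K)e_0=e_m .
$$
For the last equality, note that both $v_m=q_m(K)e_0$ and $v_m=e_m$ solve the recurrence $Kv_m=\sum_jK_{mj}v_j$ with $v_0=e_0$. The first does so by (2), and the second because $K$ is symmetric.

The $n$-th entry of the last display is $\int q_mq_n\,d\nu=\delta_{mn}$, which proves (a).

### Step 3. The polynomials: proof of (b) and (c)

Both parts are rewritings of (7).

If $x^2=ww_*$, then, with $A$ and $B$ evaluated at $x^2$,
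$$
x\chi+w\chi_*=x(A+wB)+w(A+w_*B)=(x+w)(A+xB).
$$
This is (b).

For (c), put $s=1+\lambda^2+\lambda t$ and define
$$
Q_n(t)=A_n(s)+\lambda B_n(s),\qquad \widetilde Q_n(t)=B_n(s).
$$
Taking $t=t_\lambda(x)$ gives $s=x^2$, hence (4). Taking $t=z+z^{-1}$ gives $s=ww_*$, so (7) and its image under $z\mapsto1/z$ read
$$
\chi_n=Q_n(t)+z\,\widetilde Q_n(t),\qquad \chi_{n*}=Q_n(t)+z^{-1}\widetilde Q_n(t).
$$
Solving these two equations gives (5), in which $\lambda$ does not appear.

The two numerators in (5) change sign under $z\mapsto1/z$. Their coefficients of $z^{j+1}$ are $c_{-j}-c_{j+2}$ and $c_{j+1}-c_{-j-1}$ respectively. This gives (6), from which we read the degrees.

- For $n=0$ we have $Q_0=1$ and $\widetilde Q_0=0$.
- For $n=2k+1$, the exponents of $\chi_n$ lie in $[-k,k+1]$, and $c_{k+1}=\kappa_n$. So $\deg Q_n\le k$ and $\deg\widetilde Q_n=k$.
- For $n=2k\ge2$, the exponents lie in $[-k,k]$, with $c_{-k}=\kappa_n$ and $c_k=\varphi_n(0)=-\alpha_{n-1}\kappa_n\ne c_{-k}$. So $\deg Q_n=k$ and $\deg\widetilde Q_n=k-1$.

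This completes the proof. $\qquad\blacksquare$

## 4. Two remarks

**The geometry of the measure.** Write $z+\lambda=re^{i\psi}$ with $r\ge0$, taking any $\psi$ if $r=0$. By (3) and (8),
$$
\int g\,d\nu=\int_{\mathbb T}\Bigl[g(r)\cos^2\frac\psi2+g(-r)\sin^2\frac\psi2\Bigr]\,d\mu(z).
$$
So $\nu$ is obtained by translating the circle by $\lambda$ and sharing the mass at each point $w$ between $|w|$ and $-|w|$, in such a way that its mean is $\operatorname{Re}w$. In particular, an atom of $\mu$ at $\pm1$ goes entirely to $\lambda\pm1$. This explains the rule for endpoint masses in [1].

**Complex $\lambda$.** The same proof gives an orthogonality relation for every $\lambda\in\mathbb C$ with $|\lambda|\ne0,1$. The matrix $K$ is still symmetric. Steps 1 and 3 are unchanged, except that $q,A,B$ now have complex coefficients.

In (3) and Step 2, replace $\pm|w|$ by the two square roots of $ww_*$, and replace $\operatorname{Re}f$ by $\frac12(f+f_*)$. Identity (8) becomes $xu(x)=\frac12(w+w_*)$, which follows from $ww_*=1+\lambda^2+\lambda(z+z^{-1})$. The function $u$ is bounded on the support of $\sigma$, because $ww_*$ has no zero on $\mathbb T$. Hence $\int q_mq_n\,d\nu=\delta_{mn}$, without complex conjugation. Here $\nu=(1+u)\sigma$ is a finite complex measure on $\{x\in\mathbb C:t_\lambda(x)\in[-2,2]\}$.

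## Appendix. The standard identities (1)

Reversing the Szegő recurrence gives $\varphi_n^*=\alpha_nz\varphi_n+\rho_n\varphi_{n+1}^*$. Eliminating $z\varphi_n$ gives $\varphi_{n+1}^*=\rho_n\varphi_n^*-\alpha_n\varphi_{n+1}$. Together with the recurrence itself, this says
$$
\Theta_n\begin{pmatrix}\varphi_n^*\\ \varphi_{n+1}\end{pmatrix}
=\begin{pmatrix}z\varphi_n\\ \varphi_{n+1}^*\end{pmatrix}.
$$
Multiply by $z^{-k}$, and note that $(\chi_{2k})_*=z^{-k}\varphi_{2k}$ and $(\chi_{2k+1})_*=z^{-k-1}\varphi_{2k+1}^*$. For $n=2k$ we obtain the blocks of $L\chi=z\chi_*$. For $n=2k-1$ we obtain the $2\times2$ blocks of $M\chi_*=\chi$, whose remaining row is $1=1$. Replacing $z$ by $1/z$ gives $M\chi=\chi_*$.

Finally, $\chi_0=1$. For $n\ge1$ and $k=\lfloor n/2\rfloor$, either $\chi_n$ or $\overline{\chi_n}$ equals $z^{-k}\varphi_n$ on $\mathbb T$. Its integral vanishes because $\varphi_n$ is orthogonal to $z^k$.
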